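\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dz}{\mathcal{D}}
\newcommand{\hz}{\mathcal{H}}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\ve}{\varepsilon}
\newcommand{\lr}{\langle\,\cdot\,,\cdot\,\rangle}

\begin{document}

\title[Dimensions of compact ECS manifolds]{The dimensions of compact locally homogeneous manifolds with parallel Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ECS manifold is a pseudo-Riemannian manifold with nonzero parallel Weyl tensor and nonparallel curvature tensor. Its rank, 1 or 2, is the dimension of its Olszak distribution. Compact locally homogeneous ECS manifolds have so far been known only in odd dimensions, and only with rank 2. We prove that they exist in dimension $n$ if and only if $n\ge5$. Our examples realize rank 2 for every $n\ge5$, and rank 1 for every $n\ge7$. In dimension four there are no compact ECS manifolds at all, which answers a question raised by Derdzinski and Roter in 2007. We also construct, in all dimensions $n\ge5$, compact ECS manifolds that are not Ricci-recurrent, and determine which ranks and metric signatures occur among compact ECS manifolds.
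\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold $(M,g)$ of dimension $n\ge4$ is called \emph{essentially conformally symmetric}, or an \emph{ECS manifold}, if its Weyl tensor $W$ is parallel and nonzero, while its curvature tensor is not parallel. The vectors $v$ such that $g(v,\cdot\,)\wedge W(v',v'',\cdot\,,\cdot\,)=0$ for all $v',v''$ then form a null parallel distribution $\dz$, found by Olszak \cite{olszak}. Its dimension $d\in\{1,2\}$ is the \emph{rank} of $(M,g)$.

Such manifolds exist for all $n\ge4$, by a result of Roter \cite{roter}, and they are classified locally \cite{dr-tohoku,dr-local}. Compact ones of rank one were constructed by Derdzinski and Roter \cite{dr-compact} and then, for every $n\ge5$, by Derdzinski and Terek \cite{dt-new}. None of those is locally homogeneous. The starting point of the present paper is a later theorem of Derdzinski and Terek \cite[Theorem 6.1]{dt-homog}, which provides compact locally homogeneous ECS manifolds, all of rank two, in the \emph{odd} dimensions $n\ge5$.

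Three questions remain. Can a compact locally homogeneous ECS manifold be even-dimensional \cite[Introduction]{dt-homog}? Can it have rank one? And is there any compact ECS manifold of dimension four? The last question goes back to \cite{dr-global}. Its rank-one case has a negative answer \cite[Corollary F]{dt-metric}, and the rank-two case has been open. See the survey \cite{terek} and, for the most recent results on compact ECS manifolds, \cite{dt-recurrent}.

We settle all three. According to Theorems~\ref{four} and~\ref{main},
\begin{equation}\label{in1}
\text{no compact ECS manifold has dimension four,}
\end{equation}
while
\begin{equation}\label{in2}
\begin{array}{l}
\text{compact locally homogeneous ECS manifolds of rank two exist in all}\\
\text{dimensions $n\ge5$, and those of rank one in all dimensions $n\ge7$.}
\end{array}
\end{equation}
Thus, the dimensions of compact locally homogeneous ECS manifolds are precisely the integers $n\ge5$.

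The rank-two case of (\ref{in1}) comes from Stokes's theorem. Up to a two-fold covering, a rank-two ECS four-manifold carries a parallel null $2$-form, and we use it to exhibit a global primitive of the volume form. The argument needs no information about completeness or the universal covering.

For (\ref{in2}) we keep the geometric scheme of \cite{dr-compact,dt-new,dt-homog}: the examples are torus bundles over the circle, covered by Roter's model manifolds. What changes is the spectrum of the monodromy. In \cite{dt-homog} it is selected from a list of distinct integer powers of one number, by means of a ``$\Z$-spectral system,'' and such systems force $n$ to be odd. We allow the exponents to be fractional and the list to have repetitions. The selected exponents can then simply form an arithmetic progression. For $n=6$ the outcome is the metric
\[
dt\,dx_0+t^4dx_1^2-dx_2^2+t^{-2}(2\,dx_2\,dx_4+dx_3^2),
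\]
which is unchanged when $t,x_0,\dots,x_4$ are multiplied by $q,q^{-1},q^{-2},1,q,q^2$, for any $q>0$. A resonance occurs for $(n,d)=(8,2)$, and that case requires a separate construction (Lemma~\ref{eight}).

The manifolds just described are Ricci-recurrent, as are all earlier compact examples, and it was asked in \cite{dr-global} whether every compact ECS manifold has this property. The answer is no, in each dimension $n\ge5$, and for $n=6$ even in the locally homogeneous case. As a consequence, a compact ECS manifold of rank $d$ and signature $(i_+,i_-)$ exists if and only if $i_++i_-\ge5$ and $i_\pm\ge d$. These results rest on a different construction, and are presented in Appendices A and B.

The pair $(n,d)=(5,1)$ is excluded for compact locally homogeneous ECS manifolds by known results (Remark~\ref{five}). This leaves exactly one pair, $(n,d)=(6,1)$, which we have not been able to decide. Nor do we determine all signatures that occur in the locally homogeneous case.

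\section{Preliminaries}\label{pr}

Manifolds are smooth, connected and without boundary. Juxtaposed $1$-forms are multiplied symmetrically, and $(\alpha\wedge\beta)(v,w)=\alpha(v)\beta(w)-\alpha(w)\beta(v)$. A subspace or distribution is \emph{null} if the metric vanishes on it identically. We denote the Ricci tensor by $\rho$ and, as in \cite{dr-local}, set
\[
R(v,w)=\nabla_w\nabla_v-\nabla_v\nabla_w+\nabla_{[v,w]},\qquad R(v,w,v',w')=g(R(v,w)v',w').
\]
The first two remarks record known local facts.

\begin{remark}\label{omega}
An ECS manifold has rank two if and only if $W=\ve\,\omega\otimes\omega$, where $\ve=\pm1$ and $\omega$ is a parallel $2$-form of rank $2$, defined at each point only up to a sign. The image of $\omega$ is then the null distribution $\dz$, and its kernel is $\dz^\perp$. See \cite[Lemmas 2.1 and 2.2(a)]{dr-local} and \cite[Lemma 17.1]{dr-tohoku}, or \cite[formula (1.3)]{dt-recurrent}.
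\end{remark}

\begin{remark}\label{model}
Let $V$ be a real vector space of dimension $n-2\ge2$ with a pseudo-Euclidean inner product $\lr$, let $A$ be a nonzero traceless self-adjoint endomorphism of $V$, and let $f$ be a nonconstant smooth function on an open interval $I$. With $\kappa(t,s,v)=f(t)\langle v,v\rangle+\langle Av,v\rangle$, Roter's manifold
\begin{equation}\label{met}
(\hM,\hg)=(I\times\R\times V,\ \kappa\,dt^2+dt\,ds+\lr)
\end{equation}
is an ECS manifold. Its rank is two if $\operatorname{rank}A=1$, and one if $\operatorname{rank}A\ge2$. The $1$-form $dt$ is parallel. See \cite{roter} and \cite[Theorem 4.1]{dr-local}, the latter as corrected in \cite[Sects.\ 1--2]{dt-corr}.
\end{remark}

We call a finite sequence of real numbers \emph{balanced} if its terms are rational and every $\lambda$ occurs in it as many times as $-\lambda$. For an endomorphism $\Lambda$ and $q>0$ we write $q^\Lambda=\exp[(\log q)\Lambda]$. The next lemma is a variant of \cite[Lemma 1.1 and Remark 1.4]{dt-homog}.

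\begin{lemma}\label{lattice}
If $\Lambda$ is a diagonal $k\times k$ matrix with a balanced sequence of diagonal entries, then $q^\Lambda(\Sigma)=\Sigma$ for some $q>1$ and some lattice $\Sigma$ in $\R^k$.
\end{lemma}

\begin{proof}
The matrix $B=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]\in\mathrm{SL}(2,\Z)$ has the eigenvalues $b^{\pm1}$, with $b>1$. Let $q=b^N$, where $N\ge1$ is a common denominator of the entries of $\Lambda$. Then $\R^k$ is the direct sum of $\operatorname{Ker}\Lambda$, on which $q^\Lambda$ is the identity, and of invariant planes, on each of which $q^\Lambda$ has the eigenvalues $b^{\pm j}$ for some integer $j\ge1$. On such a plane $q^\Lambda$ is conjugate to $B^j$. Every summand thus contains a lattice mapped by $q^\Lambda$ onto itself.
\end{proof}

\section{Parallel null two-forms in dimension four}\label{df}

Let a pseudo-Riemannian four-manifold $(M,g)$ carry
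\begin{equation}\label{nk}
\text{a parallel $2$-form $\omega$ whose kernel $\dz$ is a two-dimensional null distribution.}
\end{equation}
Such structures are known as \emph{null-K\"ahler}. For their local theory, see \cite{dunajski}.

There exists a null distribution $\hz$ on $M$ with $TM=\hz\oplus\dz$. In fact, given any subbundle $\hz'$ complementary to $\dz=\dz^\perp$, the metric identifies $\dz$ with the dual of $\hz'$. Hence a unique bundle morphism $F:\hz'\to\dz$ has $2g(Fv,w)=-g(v,w)$ for all $v,w\in\hz'$, and we let $\hz$ be its graph.

Having fixed $\hz$, choose local sections $e_1,e_2$ of $\hz$ with $\omega(e_1,e_2)=1$, and set
\begin{equation}\label{forms}
\nu=g(\nabla e_2,e_1),\qquad\eta=g(e_1,\cdot\,)\wedge g(e_2,\cdot\,),\qquad K=W(e_1,e_2,e_1,e_2).
\end{equation}
Since $\hz$ is null, $g(\nabla_ve',e)$ is tensorial and skew-symmetric in the sections $e,e'$ of $\hz$. Any two choices of $e_1,e_2$ differ by a matrix of determinant $1$. Therefore the $1$-form $\nu$, the $2$-form $\eta$ and the function $K$ are \emph{defined globally on $M$}.

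\begin{lemma}\label{exact}
Under the assumption {\rm(\ref{nk})}, the $4$-form $\omega\wedge\eta$ has no zeros, and
\begin{equation}\label{stokes}
d(\nu\wedge\eta)=K\,\omega\wedge\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be the local sections of $\dz$ with $g(u_i,e_j)=\delta_{ij}$, and put $\alpha_i=g(u_i,\cdot\,)$, $\beta_i=g(e_i,\cdot\,)$. The coframe $\alpha_1,\alpha_2,\beta_1,\beta_2$ is dual to $e_1,e_2,u_1,u_2$, while $\omega=\alpha_1\wedge\alpha_2$ and $\eta=\beta_1\wedge\beta_2$. This gives the first claim.

As $g(e_i,e_j)=0$, there are local $1$-forms $\theta_{ij}$ with
\begin{equation}\label{nabla}
\begin{aligned}
\nabla e_1&=\theta_{11}\otimes e_1+\theta_{12}\otimes e_2-\nu\otimes u_2,\\
\nabla e_2&=\theta_{21}\otimes e_1+\theta_{22}\otimes e_2+\nu\otimes u_1.
\end{aligned}
\end{equation}
Differentiating the equality $\omega(e_1,e_2)=1$ and using (\ref{nk}), we get
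\begin{equation}\label{trace}
\theta_{11}+\theta_{22}=0.
\end{equation}
By (\ref{nabla}),
\[
d\beta_1=\theta_{11}\wedge\beta_1+\theta_{12}\wedge\beta_2-\nu\wedge\alpha_2,\qquad
d\beta_2=\theta_{21}\wedge\beta_1+\theta_{22}\wedge\beta_2+\nu\wedge\alpha_1.
\]
Now (\ref{trace}) yields $d\eta=-\nu\wedge(\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2)$, and so
\begin{equation}\label{nde}
\nu\wedge d\eta=0.
\end{equation}
Next, from the definition of $\nu$,
\[
d\nu(v,w)=R(v,w,e_1,e_2)+g(\nabla_ve_1,\nabla_we_2)-g(\nabla_we_1,\nabla_ve_2).
\]
The last two terms cancel: by (\ref{nabla}) and (\ref{trace}), $g(\nabla_ve_1,\nabla_we_2)=\theta_{11}(v)\nu(w)+\nu(v)\theta_{11}(w)$, which is symmetric in $v,w$. Only the $\alpha_1\wedge\alpha_2$ component of $d\nu$ contributes to $d\nu\wedge\eta$. Thus, (\ref{nde}) gives
\[
d(\nu\wedge\eta)=d\nu\wedge\eta=R(e_1,e_2,e_1,e_2)\,\omega\wedge\eta.
\]
Finally, $R-W$ is the Kulkarni--Nomizu product of $g$ and a symmetric tensor, so that it vanishes on any four vectors from the null distribution $\hz$. Hence $R(e_1,e_2,e_1,e_2)=K$.
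\end{proof}

\begin{theorem}\label{four}
There is no compact four-dimensional ECS manifold.
\end{theorem}

\begin{proof}
Derdzinski and Terek proved that every four-dimensional ECS manifold of rank one is noncompact \cite[Corollary F]{dt-metric}. Suppose that $(M,g)$ is compact, four-dimensional and of rank two. Passing to a two-fold covering if necessary, we may assume that the form $\omega$ of Remark~\ref{omega} is single-valued. Its kernel $\dz^\perp$ equals $\dz$, since $n=4$, and so (\ref{nk}) holds. As $W=\ve\,\omega\otimes\omega$, we have $K=\ve=\pm1$ in (\ref{forms}). By Lemma~\ref{exact}, the nowhere-zero $4$-form $\omega\wedge\eta$ on the compact manifold $M$ is exact, contrary to Stokes's theorem.
\end{proof}

\begin{remark}
The rank-two argument applies equally well to locally symmetric metrics with $W=\pm\,\omega\otimes\omega$ and (\ref{nk}). Compact quotients of four-dimensional symmetric spaces of neutral signature were studied, by group-theoretic methods, by Maeta \cite{maeta} and by Kath and Lyko \cite{kath-lyko}.
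\end{remark}

\section{Inverse-square models}\label{im}

By an \emph{inverse-square model} we mean a manifold (\ref{met}) with
\begin{equation}\label{isq}
I=(0,\infty)\quad\text{and}\quad f(t)=a(a+1)/t^2,\quad\text{where }a>0.
\end{equation}
The equation $\ddot y=fy$, in which the dot stands for $d/dt$, then has the solutions $t^{-a}$ and $t^{a+1}$. We write $m=\dim V=n-2$.

We will look for smooth functions $u_1,\dots,u_m:(0,\infty)\to V$ and real numbers $\lambda_1,\dots,\lambda_m$ such that, for all $i,j\in\{1,\dots,m\}$,
\begin{equation}\label{cond}
\begin{array}{rl}
\mathrm{(A)}&\ddot u_i=fu_i+Au_i,\\
\mathrm{(B)}&u_1(t),\dots,u_m(t)\text{ is a basis of $V$ for every $t>0$,}\\
\mathrm{(C)}&\langle\dot u_i,u_j\rangle=\langle u_i,\dot u_j\rangle,\\
\mathrm{(D)}&c_{ij}=t^{\lambda_i+\lambda_j}\langle u_i(t),u_j(t)\rangle\text{ does not depend on $t$,}\\
\mathrm{(E)}&\text{the sequence $-1,\lambda_1,\dots,\lambda_m$ is balanced.}
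\end{array}
\end{equation}
These conditions are adapted from those of \cite[Sect.\ 3]{dt-homog}, with the span of $u_1,\dots,u_m$ serving as the Lagrangian subspace considered there. As we will see in Section~\ref{cq}, the first four turn $\hg$ into a left-invariant metric on a solvable Lie group, and the last one provides a lattice in that group.

\section{From arithmetic progressions to conditions (\ref{cond})}\label{ap}

Given integers $p,\ell\ge1$, we set
\begin{equation}\label{data}
m=2p+\ell,\qquad n=m+2,\qquad a=(p+1)/\ell,\qquad\text{so that }\,2a+1=n/\ell.
\end{equation}
The arithmetic progression $(2j-m)/\ell$, $j=0,\dots,m$, is balanced, and its term with $j=p$ equals $-1$. We let $\lambda_1,\dots,\lambda_m$ be the remaining terms:
\begin{equation}\label{lam}
\lambda_i=(2i-2-m)/\ell\ \text{ if }\,i\le p,\qquad\lambda_i=(2i-m)/\ell\ \text{ if }\,i>p.
\end{equation}
On a space $V$ with a basis $e_1,\dots,e_m$ we define $\lr$ and $A$ by
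\begin{equation}\label{ipa}
\langle e_i,e_j\rangle=\begin{cases}1&\text{if }i+j\in\{p+1,\,m+p+1\},\\0&\text{otherwise,}\end{cases}
\qquad
Ae_i=\begin{cases}e_{i+\ell}&\text{if }p<i\le2p,\\0&\text{otherwise.}\end{cases}
\end{equation}
Thus, $V$ is the orthogonal direct sum of the nondegenerate $A$-invariant subspaces $V_-$, spanned by $e_1,\dots,e_p$, and $V_+$, spanned by $e_{p+1},\dots,e_m$. The number $\langle Ae_i,e_j\rangle$ equals $1$ if $i,j>p$ and $i+j=3p+1$, and is zero otherwise. Consequently,
\begin{equation}\label{rka}
\text{$A$ is self-adjoint and nilpotent, hence traceless, and }\operatorname{rank}A=p.
\end{equation}
Also, by (\ref{data})--(\ref{ipa}), whenever $\langle e_i,e_j\rangle\ne0$,
\begin{equation}\label{sums}
\lambda_i+\lambda_j=-2(a+1)\ \text{ if }\,i,j\le p,\qquad\lambda_i+\lambda_j=2a\ \text{ if }\,i,j>p.
\end{equation}

\begin{lemma}\label{progr}
Suppose that either $\ell\le2$, or $p=1$ and $n\ne8$. Then, in the inverse-square model defined by {\rm(\ref{data})} and {\rm(\ref{ipa})}, conditions {\rm(\ref{cond})} hold for the numbers {\rm(\ref{lam})} and suitable $u_1,\dots,u_m$.
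\end{lemma}

\begin{proof}
Let $N$ be the largest integer with $A^N\ne0$. From (\ref{ipa}), $p+1+N\ell\le m$, that is, $N\ell\le p+\ell-1$. We claim that
\begin{equation}\label{nres}
2r\ell\ne n\quad\text{for }\,r=1,\dots,N.
\end{equation}
If $\ell\le2$, then $2r\ell\le2p+2\ell-2=n+\ell-4<n$. If $p=1$, then $N=1$, and $2\ell=2n-8$ differs from $n$ since $n\ne8$.

Due to (\ref{nres}), we may define $b_0,\dots,b_N$ by
\begin{equation}\label{rec}
b_0=1,\qquad2r(2r-n/\ell)\,b_r=b_{r-1}\quad\text{for }\,r=1,\dots,N.
\end{equation}
We set $u_i(t)=U(t)e_i$, where $U(t)$ is the endomorphism of $V$ given by
\[
U(t)=t^{a+1}\,\mathrm{Id}\ \text{ on }V_-,\qquad U(t)=\sum_{r=0}^Nb_rt^{2r-a}A^r\ \text{ on }V_+.
\]
Condition (A) is clear for $i\le p$, as $A=0$ on $V_-$. For $i>p$ it follows from (\ref{rec}), since $A^{N+1}=0$ and, by (\ref{data}),
\[
(2r-a)(2r-a-1)-a(a+1)=2r(2r-n/\ell).
\]
On each of $V_\pm$, the operator $U(t)$ is a positive multiple of a unipotent one, which gives (B). It is also a polynomial in $A$ there. Hence $U(t)$ and $\dot U(t)$ are self-adjoint and commute, and (C) follows.

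To prove (D), put $w_i=t^{\lambda_i+a+1}e_i$ for $i\le p$, and $w_i=t^{\lambda_i-a}e_i$ for $i>p$. By (\ref{sums}), all $\langle w_i,w_j\rangle$ are constant. If $i\le p$, then $t^{\lambda_i}u_i=w_i$. If $i>p$ and $A^re_i\ne0$, then $A^re_i=e_{i+r\ell}$ and $\lambda_{i+r\ell}=\lambda_i+2r$, so that $t^{\lambda_i+2r-a}A^re_i=w_{i+r\ell}$. Every $t^{\lambda_i}u_i$ is thus a combination of $w_1,\dots,w_m$ with constant coefficients, which yields (D). Finally, (E) holds by our choice of (\ref{lam}).
\end{proof}

For $p=1$ and $n=8$ the recursion (\ref{rec}) has no solution. We get around this by using two solutions of (A) that are both proportional, modulo $\operatorname{Ker}A$, to the same basis vector.

\begin{lemma}\label{eight}
Conditions {\rm(\ref{cond})} can be satisfied in an inverse-square model with $n=8$ and $\operatorname{rank}A=1$.
\end{lemma}

\begin{proof}
Let $a=1$, so that $f=2/t^2$. Let $V$ have a basis $e_1,\dots,e_6$ in which the only nonzero inner products, up to symmetry, are
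\[
\langle e_1,e_2\rangle=\langle e_3,e_4\rangle=\langle e_5,e_5\rangle=\langle e_6,e_6\rangle=1.
\]
The operator $A=\langle e_2,\cdot\,\rangle e_2$ is self-adjoint, traceless and of rank one. It sends $e_1$ to $e_2$, and the other $e_i$ to $0$. We set $(\lambda_1,\dots,\lambda_6)=(0,-3,3,-1,1,1)$, which gives (E), and
\[
u_1=t^{-1}e_1-\tfrac12\,t\,e_2,\qquad u_2=t^2e_1+\tfrac1{10}\,t^4e_2,\qquad u_i=t^{-1}e_i\ \text{ for }\,i\ge3.
\]
Then $\ddot u_1-fu_1=t^{-1}e_2$, $\ddot u_2-fu_2=t^2e_2$, and $\ddot u_i=fu_i$ for $i\ge3$, proving (A). Since $u_1\wedge u_2=\frac35t^3e_1\wedge e_2$, we get (B). Condition (C) is obvious unless $\{i,j\}=\{1,2\}$, while $\langle\dot u_1,u_2\rangle=\langle u_1,\dot u_2\rangle=-\frac35t^2$. The nonzero products $\langle u_i,u_j\rangle$ with $i\le j$ are
\begin{gather*}
\langle u_1,u_1\rangle=-1,\qquad\langle u_1,u_2\rangle=-\tfrac25t^3,\qquad\langle u_2,u_2\rangle=\tfrac15t^6,\\
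\langle u_3,u_4\rangle=\langle u_5,u_5\rangle=\langle u_6,u_6\rangle=t^{-2},
\end{gather*}
and (D) follows.
\end{proof}

\section{From conditions (\ref{cond}) to compact solvmanifolds}\label{cq}

The following theorem is the counterpart, for conditions (\ref{cond}), of \cite[Theorem 5.1]{dt-homog}. The substitution used in its proof is the classical passage from Brinkmann to Rosen coordinates of a plane wave, cf.\ \cite[Lemma 3.2]{dt-homog}.

\begin{theorem}\label{quot}
If {\rm(\ref{cond})} holds in an inverse-square model $(\hM,\hg)$, then $(\hM,\hg)$ is isometric to a solvable Lie group $G$ with a left-invariant metric, and $G$ has a discrete subgroup $\Gamma$ with compact quotient $M=\Gamma\backslash G$. The ECS manifold $M$ is locally homogeneous and geodesically incomplete. It is a torus bundle over the circle, with the leaves of $\operatorname{Ker}dt$ as the fibres, and its fundamental group $\Gamma$ is not virtually Abelian.
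\end{theorem}

\begin{proof}
Let $\lambda_0=-1$ and $\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_m)$. We define $G$ to be $(0,\infty)\times\R^{m+1}$ with the operation
\[
(q,y)(t,x)=(qt,\,y+q^\Lambda x).
\]
The $1$-forms $\tau=dt/t$ and $\sigma_i=t^{-\lambda_i}dx_i$, $i=0,\dots,m$, are left-invariant.

With sums over $i=1,\dots,m$, write $u=\sum x_iu_i(t)$, $\dot u=\sum x_i\dot u_i(t)$ and $\vartheta=\sum u_i(t)\,dx_i$. By (B), the formula
\[
\Phi(t,x)=(t,s,v)=(t,\ x_0-\langle\dot u,u\rangle,\ u)
\]
defines a diffeomorphism $\Phi:G\to\hM$. According to (A), $\langle\sum x_i\ddot u_i,u\rangle=\kappa\circ\Phi$. Using this and (C), we obtain
\[
\Phi^*dv=\dot u\,dt+\vartheta,\qquad
\Phi^*ds=dx_0-(\kappa\circ\Phi+\langle\dot u,\dot u\rangle)\,dt-2\langle\dot u,\vartheta\rangle.
\]
Therefore (\ref{met}) and (D) give
\[
\Phi^*\hg=dt\,dx_0+\langle\vartheta,\vartheta\rangle=\tau\,\sigma_0+\sum_{i,j=1}^mc_{ij}\,\sigma_i\sigma_j,
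\]
which is a left-invariant metric.

By (E), we may choose $q>1$ and $\Sigma\subseteq\R^{m+1}$ as in Lemma~\ref{lattice}. Then $\Gamma=\{(q^k,y):k\in\Z,\ y\in\Sigma\}$ is a discrete subgroup of $G$. It acts on $G$ by left translations, and hence freely, properly discontinuously and isometrically. The quotient $M$ is the mapping torus of the automorphism of $\R^{m+1}/\Sigma$ induced by $q^\Lambda$, with the projection onto the circle given by $\log t$ modulo $\log q$. Thus, $M$ is compact, and it is locally homogeneous since it is locally isometric to $G$.

As in \cite[Remark 3.4]{dt-homog}, incompleteness follows from $\nabla dt=0$: on a geodesic of $\hM$ transverse to $\operatorname{Ker}dt$, the positive function $t$ is a nonconstant affine function of the parameter.

Finally, a finite-index subgroup of $\Gamma$ contains $(q^k,0)$ for some $k\ge1$, as well as a subgroup of $\Sigma$ spanning $\R^{m+1}$. If it were Abelian, we would have $q^{k\Lambda}=\mathrm{Id}$, which is impossible as $\lambda_0=-1$.
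\end{proof}

\section{The possible dimensions}\label{pd}

The results of Sections~\ref{df}--\ref{cq} combine into our main theorem.

\begin{theorem}\label{main}
For an integer $n\ge4$, the following are equivalent.
\begin{enumerate}
\item[(a)] There exists a compact ECS manifold of dimension $n$.
\item[(b)] There exists a compact locally homogeneous ECS manifold of dimension $n$.
\item[(c)] $n\ge5$.
\end{enumerate}
The manifold in {\rm(b)} can be chosen to have rank two for every $n\ge5$, and to have rank one for every $n\ge7$. In both cases it may be required to have all the properties listed in Theorem~{\rm\ref{quot}}.
\end{theorem}

\begin{proof}
Obviously (b) implies (a), while (a) implies (c) by Theorem~\ref{four}. In view of Theorem~\ref{quot} and Remark~\ref{model}, it remains to realize (\ref{cond}) with $\operatorname{rank}A=1$ when $n\ge5$, and with $\operatorname{rank}A\ge2$ when $n\ge7$.

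In the first case we use Lemma~\ref{eight} if $n=8$, and Lemma~\ref{progr} with $(p,\ell)=(1,n-4)$ otherwise. In the second, we write $n-2=2p+\ell$ with $\ell\in\{1,2\}$, so that $p\ge2$, and use Lemma~\ref{progr}. The rank of $A$ is as required by (\ref{rka}).
\end{proof}

\begin{remark}\label{five}
Rank one cannot occur in (b) for $n=5$. Namely, a compact locally homogeneous rank-one ECS manifold is dilational \cite[Theorem 2.3]{dt-dil}. The operator $A$ of its local models (\ref{met}) is then conjugate to $q^2A$ with $q^2\ne1$, and hence nilpotent \cite[Sect.\ 5]{dt-metric}. If $\dim V=3$, the inequality $\operatorname{rank}A\ge2$ gives $A^2\ne0$, so that $A$ is generic in the sense of \cite[Sect.\ 4]{dt-metric}. However, generic compact rank-one ECS manifolds are never locally homogeneous \cite[Theorem E]{dt-metric}. Our rank-one examples are consistent with that theorem: a generic nilpotent $A$ has rank $n-3$, whereas ours have rank $p\le(n-3)/2$.
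\end{remark}

\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix A: A conformal description of rank-two metrics}

Let $h$ and $\phi>0$ be smooth functions on a connected open set $Q$ in the $xy$-plane, and let $V'$ be a pseudo-Euclidean space of dimension $n-4$. On $Q\times\R^2\times V'$, with the coordinates $\xi,\zeta$ in $\R^2$, we consider the metrics
\begin{equation}\label{conf}
g_0=h\,dx^2+2\,dx\,d\xi+2\,dy\,d\zeta+\lr,\qquad g=\phi^2g_0.
\end{equation}
Locally, the metrics in the next lemma are among those classified by Derdzinski and Roter \cite{dr-tohoku}. The form (\ref{conf}) is convenient for finding compact quotients, and we verify its properties directly.

\begin{lemma}\label{cflem}
If $h_{yy}=c\,\phi^4$ for a constant $c\ne0$, then the $2$-form $\omega=\phi^3dx\wedge dy$ is $g$-parallel, and the Weyl and Ricci tensors of $g$ are
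\begin{equation}\label{wr}
W=-\tfrac12\,c\,\omega\otimes\omega,\qquad\rho=(n-2)\,\phi\operatorname{Hess}(1/\phi),
\end{equation}
where $\operatorname{Hess}$ is the ordinary Hessian in the $xy$-plane. Thus, $g$ is a rank-two ECS metric unless $\rho$ is parallel.
\end{lemma}

\begin{proof}
For the Levi-Civita connection $\nabla^0$ of $g_0$, the fields $\partial_\xi,\partial_\zeta$ and the constant fields on $V'$ are parallel, while
\[
2\nabla^0_{\partial_x}\partial_x=h_x\partial_\xi-h_y\partial_\zeta,\qquad
2\nabla^0_{\partial_x}\partial_y=h_y\partial_\xi,\qquad\nabla^0_{\partial_y}\partial_y=0.
\]
Hence $dx$, $dy$ and $\omega_0=dx\wedge dy$ are $\nabla^0$-parallel, and $g_0$ has the curvature tensor $R_0=-\frac12h_{yy}\,\omega_0\otimes\omega_0$. Since $dx,dy$ span a null subbundle of the cotangent bundle, $g_0$ is Ricci-flat. Conformal invariance of the Weyl tensor now gives $W=\phi^2R_0=-\frac12c\,\omega\otimes\omega$.

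The $g_0$-gradient $z$ of $\sigma=\log\phi$ is a combination of $\partial_\xi$ and $\partial_\zeta$, and both $g_0(z,z)$ and the $g_0$-Laplacian of $\sigma$ vanish. The transformation rule for the Ricci tensor thus reduces to $\rho=(n-2)(d\sigma\otimes d\sigma-\nabla^0d\sigma)$, which is the second formula in (\ref{wr}). Next,
\begin{equation}\label{lcc}
\nabla_vw=\nabla^0_vw+d\sigma(v)w+d\sigma(w)v-g_0(v,w)z.
\end{equation}
As $\omega_0(z,\cdot\,)=0$, we get
\[
(\nabla_v\omega_0)(w,w')=-2\,d\sigma(v)\omega_0(w,w')-d\sigma(w)\omega_0(v,w')-d\sigma(w')\omega_0(w,v).
\]
This equals $-3\,d\sigma(v)\omega_0(w,w')$, since $d\sigma\wedge\omega_0=0$. Therefore $\nabla\omega=0$. The final clause follows from Remark~\ref{omega}.
\end{proof}

\begin{remark}\label{nrr}
A metric is \emph{Ricci-recurrent} if $\rho$ and $\nabla_v\rho$ are linearly dependent for every tangent vector $v$. A real-analytic ECS metric with $\operatorname{rank}\rho=2$ at some point is never Ricci-recurrent. Otherwise, near that point, $\nabla\rho=\mu\otimes\rho$ for some $1$-form $\mu$. The Ricci tensor of an ECS metric satisfies the Codazzi equation, since $W$ is divergence-free and the scalar curvature vanishes \cite[Lemma 2.2(c)]{dr-local}. Thus, $\mu\wedge\rho(v,\cdot\,)=0$ for all $v$, and so $\mu=0$. By analyticity, $\rho$ would be parallel everywhere, and so would be $R$.
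\end{remark}

\setcounter{section}{2}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix B: Compact ECS manifolds that are not Ricci-recurrent}

The transformations
\begin{equation}\label{heis}
(x,y,w)\mapsto(x+2\pi i,\ y+2\pi j,\ w-4\pi jx+8\pi^2k),\qquad i,j,k\in\Z,
\end{equation}
form a group acting on $\R^3$ freely and properly discontinuously, and they preserve the $1$-form $dw+2y\,dx$. The quotient is a compact Heisenberg nilmanifold, which we denote by $N^3$.

\begin{theorem}\label{nil}
Let $n=i_++i_-\ge5$, with integers $i_\pm\ge2$. The product of $N^3$ and the torus $T^{n-3}$ carries a real-analytic, geodesically complete rank-two ECS metric of signature $(i_+,i_-)$ which is not Ricci-recurrent.
\end{theorem}

\begin{proof}
We write the inner product of $V'$, chosen to be of signature $(i_+-2,i_--2)$, as $\ve\,dv^2+\gamma$. Here $\ve=\pm1$, $v$ is a linear coordinate, and $\gamma$ is a constant metric in the other $n-5$ coordinates. Lemma~\ref{cflem} applies, with $c=\ve$, to $Q=\R^2$ and
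\[
h=\ve(3y^2-\cos x\cos y),\qquad\phi=(6+\cos x\cos y)^{1/4}.
\]
The function $1/\phi$ has a nondegenerate minimum at $(0,0)$ and a nondegenerate maximum at $(0,\pi)$. By (\ref{wr}), $\rho$ has rank $2$ over both points, being positive semidefinite over the first and negative semidefinite over the second. Hence $\rho$ is not parallel. Thus, $g$ is a rank-two ECS metric on $\R^n$ and, by Remark~\ref{nrr}, it is not Ricci-recurrent.

We now replace $v,\xi,\zeta$ with the global coordinates $w,\xi',\zeta'$ defined by
\[
v=w+xy,\qquad\xi=\xi'+\ve wy,\qquad\zeta=\zeta'-\ve(wx+x^2y/2).
\]
Expanding both sides, one sees that
\[
3y^2dx^2+2\,dx\,d(wy)-2\,dy\,d(wx+x^2y/2)+[d(w+xy)]^2=(dw+2y\,dx)^2.
\]
Consequently,
\[
g=\phi^2\bigl[\,2\,dx\,d\xi'+2\,dy\,d\zeta'+\ve(dw+2y\,dx)^2-\ve\cos x\cos y\,dx^2+\gamma\,\bigr].
\]
This metric is invariant under (\ref{heis}) and under translations in the remaining $n-3$ coordinates. It therefore descends to $N^3\times T^{n-3}$.

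To prove completeness, we return to the coordinates of (\ref{conf}) and consider a geodesic in $\R^n$, with dots now denoting derivatives in its parameter. The Killing fields $\partial_\xi,\partial_\zeta$ and the constant fields on $V'$ show that $\phi^2\dot x$, $\phi^2\dot y$, and $\phi^2$ times the $V'$ component of the velocity, are constant. As $\phi\ge1$, the components of the geodesic in $Q\times V'$ and their derivatives are bounded on bounded parameter intervals. If $L$ denotes the constant $g$-square of the velocity, the two remaining Euler--Lagrange equations read
\[
2[\phi^2(\dot\xi+h\dot x)]\,\dot{}=2L\phi_x/\phi+\phi^2h_x\dot x^2,\qquad
2[\phi^2\dot\zeta]\,\dot{}=2L\phi_y/\phi+\phi^2h_y\dot x^2.
\]
Thus, $\dot\xi,\dot\zeta,\xi,\zeta$ are also bounded on bounded intervals, and the geodesic extends to all of $\R$.
\end{proof}

\begin{corollary}\label{sign}
Let $d\in\{1,2\}$. A compact ECS manifold of rank $d$ and signature $(i_+,i_-)$ exists if and only if $i_++i_-\ge5$ and $\min(i_+,i_-)\ge d$.
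\end{corollary}

\begin{proof}
The first condition is necessary by Theorem~\ref{four}, and the second because $\dz$ is null. Sufficiency for $d=2$ is Theorem~\ref{nil}. For $d=1$ it is the theorem of Derdzinski and Terek \cite[Theorem A]{dt-new}, according to which compact rank-one ECS manifolds realize all indefinite signatures in all dimensions $n\ge5$.
\end{proof}

Ricci-recurrence may fail in the locally homogeneous case as well. Let $\mathrm{Sol}$ be the three-dimensional group $G$ defined in the proof of Theorem~\ref{quot}, for $\Lambda=\operatorname{diag}(-1,1)$. As shown there, it has a cocompact lattice. In the coordinates $(r,w,z)=(\log t,x_0,x_1)$ it has the left-invariant coframe $dr,\ e^rdw,\ e^{-r}dz$.

\begin{theorem}\label{sol}
The group $\mathrm{Sol}\times\mathrm{Sol}$ carries left-invariant rank-two ECS metrics of signatures $(4,2)$, $(3,3)$ and $(2,4)$ which are not Ricci-recurrent. They descend to compact locally homogeneous six-dimensional quotients.
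\end{theorem}

\begin{proof}
Let $Q=(0,\infty)^2$ and $V'=\R^2$, with the inner product $\ve_1dv_1^2+\ve_2dv_2^2$, where $\ve_i=\pm1$. Lemma~\ref{cflem} applies, with $c=-2/9$, to $\phi=(xy)^{-1/3}$ and $h=x^{-4/3}y^{2/3}$. It gives
\[
\rho=-\frac89\left(\frac{dx^2}{x^2}-\frac{dx\,dy}{xy}+\frac{dy^2}{y^2}\right),
\]
which has rank $2$. By (\ref{lcc}), $\nabla_{\partial_x}\partial_x$ equals $-\frac2{3x}\partial_x$ modulo $\partial_\xi,\partial_\zeta$, so that $(\nabla_{\partial_x}\rho)(\partial_x,\partial_x)=\frac{16}{27}x^{-3}\ne0$. Hence $g$ is a rank-two ECS metric and, by Remark~\ref{nrr}, it is not Ricci-recurrent.

We introduce the global coordinates $r_i,w_i,z_i$, $i=1,2$, by
\begin{gather*}
x=e^{2r_1+r_2},\qquad y=e^{r_1+2r_2},\qquad v_1=xw_1,\qquad v_2=yw_2,\\
\xi=z_2-\ve_1xw_1^2/2,\qquad\zeta=z_1-\ve_2yw_2^2/2.
\end{gather*}
Then $2\,dx\,d\xi+\ve_1dv_1^2=2\,dx\,dz_2+\ve_1x^2dw_1^2$ and $2\,dy\,d\zeta+\ve_2dv_2^2=2\,dy\,dz_1+\ve_2y^2dw_2^2$, while $\phi=e^{-r_1-r_2}$. Therefore
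\begin{align*}
g={}&(2\,dr_1+dr_2)^2+2(2\,dr_1+dr_2)\,e^{-r_2}dz_2+2(dr_1+2\,dr_2)\,e^{-r_1}dz_1\\
&+\ve_1(e^{r_1}dw_1)^2+\ve_2(e^{r_2}dw_2)^2.
\end{align*}
This expression has constant coefficients in the left-invariant coframe $dr_i,\ e^{r_i}dw_i,\ e^{-r_i}dz_i$ of $\mathrm{Sol}\times\mathrm{Sol}$. The metric thus descends to the quotient by the product of two cocompact lattices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dr-global}A. Derdzinski and W. Roter, \emph{Global properties of indefinite metrics with parallel Weyl tensor}, in: Pure and Applied Differential Geometry -- PADGE 2007, Shaker Verlag, Aachen, 2007, 63--72.

\bibitem{dr-tohoku}A. Derdzinski and W. Roter, \emph{Projectively flat surfaces, null parallel distributions, and conformally symmetric manifolds}, Tohoku Math. J. (2) \textbf{59} (2007), no. 4, 565--602.

\bibitem{dr-local}A. Derdzinski and W. Roter, \emph{The local structure of conformally symmetric manifolds}, Bull. Belgian Math. Soc. \textbf{16} (2009), no. 1, 117--128.

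\bibitem{dr-compact}A. Derdzinski and W. Roter, \emph{Compact pseudo-Riemannian manifolds with parallel Weyl tensor}, Ann. Global Anal. Geom. \textbf{37} (2010), no. 1, 73--90.

\bibitem{dt-metric}A. Derdzinski and I. Terek, \emph{The metric structure of compact rank-one ECS manifolds}, Ann. Global Anal. Geom. \textbf{64} (2023), no. 4, Art. 24.

\bibitem{dt-new}A. Derdzinski and I. Terek, \emph{New examples of compact Weyl-parallel manifolds}, Monatsh. Math. \textbf{203} (2024), no. 4, 859--871.

\bibitem{dt-dil}A. Derdzinski and I. Terek, \emph{Rank-one ECS manifolds of dilational type}, Port. Math. \textbf{81} (2024), no. 1, 69--96.

\bibitem{dt-homog}A. Derdzinski and I. Terek, \emph{Compact locally homogeneous manifolds with parallel Weyl tensor}, Adv. Geom. \textbf{24} (2024), no. 4, 493--503; arXiv:2306.01600.

\bibitem{dt-corr}A. Derdzinski and I. Terek, \emph{Corrections of minor misstatements in several papers on ECS manifolds}, arXiv:2404.09766.

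\bibitem{dt-recurrent}A. Derdzinski and I. Terek, \emph{Ricci-recurrent ECS manifolds}, arXiv:2612.11391.

\bibitem{dunajski}M. Dunajski, \emph{Anti-self-dual four-manifolds with a parallel real spinor}, Proc. Roy. Soc. London Ser. A \textbf{458} (2002), 1205--1222; arXiv:math/0102225.

\bibitem{kath-lyko}I. Kath and M. Lyko, \emph{Pseudo-Riemannian symmetric spaces of signature $(2,2)$}, arXiv:2405.00501.

\bibitem{maeta}K. Maeta, \emph{Four-dimensional compact Clifford--Klein forms of pseudo-Riemannian symmetric spaces with signature $(2,2)$}, arXiv:2009.00233.

\bibitem{olszak}Z. Olszak, \emph{On conformally recurrent manifolds, I: Special distributions}, Zesz. Nauk. Politech. \'Sl., Mat.-Fiz. \textbf{68} (1993), 213--225.

\bibitem{roter}W. Roter, \emph{On conformally symmetric Ricci-recurrent spaces}, Colloq. Math. \textbf{31} (1974), 87--96.

\bibitem{terek}I. Terek, \emph{Compact plane waves with parallel Weyl curvature}, in: Progress in Lorentzian Geometry, Springer Proc. Math. Stat. \textbf{512}, Springer, Cham, 2025, 383--405.

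\end{thebibliography}
\end{document}
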